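# A short construction of area-minimizing hypersurfaces with an isolated singularity and a cylindrical tangent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Székelyhidi proved that, for every strictly stable and strictly minimizing cone $\mathbf C$ that is smooth away from its vertex, some area-minimizing hypersurface has an isolated singularity with tangent cone $\mathbf C\times\mathbb R$. We give a short, self-contained proof. One positive supersolution of the Jacobi equation replaces both the gluing of model inverses and the construction of singular barrier surfaces. The proof applies to $\mathbf C\times\mathbb R^k$ for every $k\ge1$. It also shows that all of Székelyhidi's examples are minimizing near the singular point.

## 1. Introduction

Throughout, $\mathbf C\subset\mathbb R^n$ is a hypercone that is smooth away from $0$, and is strictly stable and strictly minimizing in the sense of Hardt and Simon [HS]. We exclude hyperplanes, for which there is nothing to prove. By an *area-minimizing hypersurface* we mean the boundary of a perimeter-minimizing set. Such a boundary also minimizes mass among integral currents.

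**Theorem 1.** *For every $k\ge1$ there is an area-minimizing hypersurface in a ball about $0\in\mathbb R^{n+k}$ that is smooth away from $0$ and whose unique tangent cone at $0$ is $\mathbf C\times\mathbb R^k$, with multiplicity one.*

We obtain an example for each homogeneous polynomial $p$ on $\mathbb R^k$ that vanishes only at $0$ and has degree $\ell>1+\gamma$, where $\gamma$ is defined in (1). One can take $p=y^\ell$ when $k=1$, and $p=|y|^\ell$ with $\ell$ even in general.

### Previous work

The case $k=1$ is Székelyhidi's theorem [Sz1, Theorems 1.1 and 3.1]. He constructs a minimal hypersurface for each $\ell>1+\gamma$ and proves that it is minimizing when $\ell$ is sufficiently large. (The unique continuation and classification theorems in [Sz1] are separate results, not treated here.)

I know of no other proof. Related constructions concern non-Euclidean metrics [Si2, L, HaS], special Lagrangians [Y], or non-isolated singularities [MP].

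After an approximate solution is written down, the proof in [Sz1] has two long parts.

* **Linear theory.** The Jacobi operator is inverted in weighted spaces on $\mathbf C\times\mathbb R$ and on $H\times\mathbb R$, where $H$ is a Hardt–Simon leaf. These inverses are then patched together along the singular line. This is [Sz1, Propositions 3.8–3.12], whose proofs refer to [Sz2].
* **The minimizing property.** Singular mean-convex barriers are constructed with quantitative control, and are matched to a second family of barriers [Sz1, Propositions 2.9, 3.15 and 3.17]. This step requires $\ell$ to be large.

### What is new

We replace both parts. Below, $r$ is the distance to the singular axis and $\rho$ is the distance to the origin.

1. **Damping replaces the model inverses (Section 6).** After subtracting $K\rho^{-2}$ from the Jacobi operator, the maximum principle inverts it directly on the whole approximate solution. Near the axis the added term is negligible compared with $r^{-2}$. Away from the axis we remove its effect by separating variables on a cone whose link is smooth and compact, with boundary.
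2. **One blow-up replaces the barrier construction (Section 4).** We prove that a minimal hypersurface is minimizing near $0$ whenever its blow-ups are cylinders over Hardt–Simon leaves. No rate of convergence is needed.

The proof also gives two results beyond [Sz1]. One is the case $k\ge2$. The other is the minimizing property for every $\ell>1+\gamma$, which is stated as an expectation after [Sz1, Theorem 3.1].

The approximate solution and the supersolution $F$ are taken from [Sz1], and we prove everything we need about them. Controlling the region near the axis by a maximum principle is an idea from [Sz3]. The separation of variables follows [CHS]. Comparing a minimal surface with a Plateau solution to prove that it minimizes is a classical strategy [HS, W1]. No result of [Sz1, Sz2, Sz3] is used to prove Theorem 1.

## 2. Notation and quoted results

Write $z=(x,y)\in\mathbb R^n\times\mathbb R^k$, $r=|x|$, $\rho=|z|$ and $B_\sigma=\{\rho<\sigma\}$. The *axis* is $\{r=0\}$. Put $Z=\mathbf C\times\mathbb R^k$ and $N=\dim Z=n+k-1$.

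All graphs are normal graphs. The Jacobi operator $L_S=\Delta_S+|A_S|^2$ is the linearization of the mean curvature of graphs over a hypersurface $S$. On $\mathbf C$ and $Z$ it acts on the regular part.

The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants. **The notation $u=O(w)$ includes derivatives:** it means $|\nabla^ju|\le C_jr^{-j}w$ for every $j\ge0$. We fix a smooth cutoff $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

We use standard linear elliptic theory [GT]. In particular, if an operator $\Delta+V$ has a positive supersolution, then on compact domains with smooth nonempty boundary it satisfies the comparison principle and its Dirichlet problem is uniquely solvable.

### The Hardt–Simon foliation

The following facts are from [HS, (1.9) and Theorems 2.1, 3.2]. Let $\phi>0$ be the first eigenfunction of the Jacobi operator of the link of $\mathbf C$, extended homogeneously with degree $0$. By strict stability there is a number $\gamma$ with

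$$L_{\mathbf C}(r^s\phi)=(s+\gamma)(s+n-3-\gamma)\,r^{s-2}\phi,\qquad 0<\gamma<\tfrac{n-3}2. \tag{1}$$

Put $\psi=r^{-\gamma}\phi$.

The set $\mathbb R^n\setminus\mathbf C$ has two components. They contain smooth, connected, properly embedded area-minimizing hypersurfaces $H_1$ and $H_{-1}$. Each of these meets every ray of its component exactly once, transversally.

By strict minimality, after a dilation, $H_{\pm1}$ agrees outside a compact set with the graph over $\mathbf C$ of $\pm\psi+O(r^{-\gamma-b})$, for some $b\in(0,1]$. (The derivative bounds on the remainder follow from the bound on its size by interior Schauder estimates.)

Set $\lambda_t=|t|^{1/(1+\gamma)}$, $H_t=\lambda_tH_{\operatorname{sign}t}$ and $H_0=\mathbf C$. These *leaves* are the level sets of a continuous function $\mathbf t$ on $\mathbb R^n$. Each set $\{\mathbf t>t\}$ is connected and perimeter-minimizing, as is its product with $\mathbb R^k$.

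Fix a large $R$. For $t\ne0$, the leaf $H_t$ consists of a compact *core*, on which $r\asymp\lambda_t$, and the graph of a function $\Psi_t$ over $\mathbf C\cap\{r\ge R\lambda_t\}$. By scaling,

$$(t\partial_t)^j(\Psi_t-t\psi)=O\big(|t|\,r^{-\gamma}(\lambda_t/r)^b\big),\qquad j\ge0. \tag{2}$$

### Perimeter minimizers

The boundary of a set of finite perimeter means the support of its perimeter measure. We use the existence of minimizers and the following three classical facts.

* **(P1)** A sequence of minimizers in a ball has a subsequence converging to a minimizer, and the boundaries converge locally in Hausdorff distance [M, Chapter 21].
* **(P2)** If the boundary of a minimizer lies in a smooth closed region, it cannot touch the region's boundary at a point where the mean curvature vector points strictly into the region [W2].
* **(P3)** If $E_1\subset E_2$ are minimizers in a ball and their boundaries share an interior point, then the boundaries agree near that point. This is Simon's strict maximum principle [Si1]; see also [SWZ, Theorem 2.2].

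## 3. The supersolution

**Lemma 2.** *Let $\gamma<\tau<(n-3)/2$. There are $c_0>0$ and a smooth function $F>0$ on $\mathbb R^n\setminus\{0\}$, homogeneous of degree $-\tau$, such that*

$$L_{H_t}F\le-c_0r^{-2}F\quad\text{for every }t\in\mathbb R. \tag{3}$$

*Proof.* Extend $r^{-\tau}\phi$ to a smooth positive homogeneous function $F_0$ on $\mathbb R^n\setminus\{0\}$. By (1), $F_0$ satisfies (3) on $\mathbf C$. With a smaller constant, it therefore satisfies (3) outside a compact subset of $H=H_{\pm1}$. We modify it on a compact subset of $H$.

Let $\nu$ be the unit normal of $H$. The function $\Phi=|x\cdot\nu|$ is positive and satisfies $L_H\Phi=0$, and (2) gives $\Phi\asymp r^{-\gamma}$. So $q=F_0/\Phi$ tends to $0$ at infinity. Choose $q_0>0$ such that $L_HF_0<0$ on $\{q\le2q_0\}$.

Let $\Theta$ be smooth, concave and nondecreasing, equal to the identity on $[0,q_0]$ and constant on $[2q_0,\infty)$. Then $F_1=\Phi\,\Theta(q)$ is positive and

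$$L_HF_1=\Theta'(q)L_HF_0+\Theta''(q)\,\Phi\,|\nabla q|^2\le0 .$$

Outside the compact set $\{q\ge q_0\}$ we have $F_1=F_0$, so the inequality is strict there.

By solving a Dirichlet problem on a larger domain and cutting off, find $\omega\in C_c^\infty(H)$ with $L_H\omega=-1$ near $\{q\ge q_0\}$. For small $\eta>0$, the function $F=F_1+\eta\omega$ is positive, satisfies $L_HF<0$ everywhere, and equals $F_0$ outside a compact set. Hence (3) holds on $H$.

Extend $F$ homogeneously from $H_1\cup H_{-1}$. The extension equals $F_0$ near $\mathbf C\setminus\{0\}$, so it is smooth across the cone. Finally, (3) is invariant under scaling. ∎

We regard $F$ and $\mathbf t$ also as functions of $(x,y)$ that do not depend on $y$.

## 4. A criterion for minimizing area

**Definition.** Let $S$ be a smooth properly embedded hypersurface in a punctured ball about $0$, with $0\in\overline S$. We call $S$ *leaflike* if it has the following property. Whenever $y_i\to0$, $0<s_i\to0$, and the rescalings

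$$S_i=s_i^{-1}\big(S-(0,y_i)\big)$$

all meet a fixed ball, a subsequence converges to $H_t\times\mathbb R^k$ for some $t\in\mathbb R$. The convergence is required to hold locally in Hausdorff distance, and smoothly with multiplicity one on compact subsets of $\{r>0\}$.

**Proposition 3.** *If $M$ is leaflike and minimal, then $\overline M$ is area-minimizing in some ball about $0$. Its unique tangent cone at $0$ is $Z$, with multiplicity one.*

*Proof.* **Step 1: comparison with a minimizer.** We have $\Delta_M\rho^2=2N$. Integrate this over the part of $M$ in an annulus and discard the inner boundary term, which is nonpositive. This shows that $M$ has finite area near $0$. A punctured ball is simply connected, so in a small ball $B$ we have $\overline M=\partial E$ for a set $E$ of finite perimeter.

For small $\sigma$, let $E_\sigma$ minimize perimeter in $B$ among the sets that agree with $E$ outside $B_\sigma$. Let $\Gamma_\sigma$ be its boundary in $B$.

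The set $E_\sigma$ is an unconstrained minimizer in every ball $B'\Subset B\setminus\overline M$. To see this, pass to complements if necessary so that $E\cap B'=\emptyset$. Inside $B'$, any competitor can then be intersected with the convex set $B_\sigma$ without increasing its perimeter.

It suffices to show that $\Gamma_\sigma\subset\overline M$ for some $\sigma$. In that case $1_{E_\sigma}-1_E$ is constant on each component of $B\setminus\overline M$. No component lies in $\overline B_\sigma$, since otherwise $\rho^2|_M$ would have a local maximum. Hence $E_\sigma=E$, and $E$ is minimizing in $B_\sigma$.

**Step 2: blow-up at the worst point.** Suppose that the inclusion fails for a sequence $\sigma_i\to0$. Let $d=\operatorname{dist}(\cdot,M)$.

The function $d/F\asymp d\,r^\tau$ extends continuously by zero to the axis. The axis is $\mathcal H^N$-null, so it cannot contain $\Gamma_{\sigma_i}\setminus\overline M$. Thus $d/F$ has a positive maximum on $\Gamma_{\sigma_i}$, attained at some $z_i=(x_i,y_i)\in\overline B_{\sigma_i}$.

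Translate by $-(0,y_i)$ and divide lengths by

$$s_i=\max\{r(z_i),d(z_i)\}\le\sigma_i .$$

Denote the rescaled objects by $M_i,E_i,\Gamma_i,d_i$ and again $z_i$. Then $\max\{r(z_i),d_i(z_i)\}=1$. Since $F$ is homogeneous and independent of $y$, there are numbers $\xi_i$ with

$$d_i\le\xi_iF\ \text{ on }\Gamma_i,\ \text{ with equality at }z_i,\qquad 0<\xi_i\lesssim d_i(z_i)\le1. \tag{4}$$

Each $M_i$ meets $B_3$. After passing to a subsequence, $M_i\to M_\infty=H_{t_0}\times\mathbb R^k$ and $z_i\to z_\infty$. We rule out both possible positions of $z_\infty$.

**Step 3: the case $z_\infty\in M_\infty$.** Here $d_i(z_i)\to0$. Hence $\xi_i\to0$ and $r(z_\infty)=1$, so $M_i$ converges smoothly near $z_\infty$.

Choose the normal of $M_i$ that points toward $z_i$. By the implicit function theorem, near $z_\infty$ and on that side of $M_i$, the set $\{d_i=\xi_iF\}$ is the graph of a function $\xi_i(F+o(1))$, where $o(1)\to0$ in $C^2$. The mean curvature of this graph is

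$$\xi_i\big(L_{M_i}F+o(1)\big),$$

which is negative for large $i$ by (3). Its mean curvature vector therefore points toward $M_i$.

By (4), $\Gamma_i$ lies on the side of the graph containing $M_i$, and touches the graph at $z_i$. Since $z_i\notin\overline M_i$, the set $E_i$ is minimizing near $z_i$. This contradicts (P2).

**Step 4: the case $z_\infty\notin M_\infty$.** We may assume $\mathbf t(z_\infty)>t_0$, the other case being symmetric. By Step 1 and (P1), a subsequence of the $E_i$ converges in $\{\mathbf t>t_0\}$ to a locally minimizing set $E_\infty$. Its boundary $\Gamma$ in this region contains $z_\infty$, and (4) gives

$$\operatorname{dist}(\cdot,M_\infty)\lesssim r^{-\tau}\quad\text{on }\Gamma. \tag{5}$$

For each $t>t_0$, (2) shows that the gap between $H_t$ and $H_{t_0}$ at large radius $r$ is comparable to $(t-t_0)r^{-\gamma}$. Since $\tau>\gamma$, (5) implies

$$r\text{ is bounded on }\Gamma\cap\{\mathbf t\ge t\}\quad\text{for every }t>t_0. \tag{6}$$

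So $t_1=\sup_\Gamma\mathbf t$ is finite and greater than $t_0$, and $r$ is bounded along a maximizing sequence. Translate this sequence in $y$ to $\{y=0\}$ and apply (P1) again. This preserves (5) and (6), so we may assume that the supremum is attained.

The connected set $\{\mathbf t>t_1\}$ misses $\Gamma$, so it lies in $E_\infty$ or in its complement. By (P3), the nonempty closed set $\Gamma\cap(H_{t_1}\times\mathbb R^k)$ is also open in $H_{t_1}\times\mathbb R^k$. Hence $\Gamma$ contains all of $H_{t_1}\times\mathbb R^k$, which contradicts (6).

This proves that $\overline M$ is minimizing near $0$. To find its tangent cones, take $y_i=0$ in the definition of leaflike. Every limit then contains $0$, so it is $Z$, with multiplicity one. ∎

It remains to construct a leaflike minimal hypersurface.

## 5. The approximate solution

Let $p$ be a homogeneous polynomial on $\mathbb R^k$ of degree $\ell>1+\gamma$ with $|p(y)|\asymp|y|^\ell$. Put

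$$a=\frac{\ell}{1+\gamma}>1,\qquad h=\rho^\ell r^{-\gamma}=r\,(\rho^a/r)^{1+\gamma}.$$

By (1), the finite sum

$$J=\psi\sum_{j\ge0}\alpha_jr^{2j}\Delta_y^jp,\qquad \alpha_0=1,\quad \alpha_j=-\frac{\alpha_{j-1}}{2j(2j+n-3-2\gamma)},$$

satisfies $L_ZJ=0$. Moreover $J=O(h)$ and $J-p\psi=O(hr^2/\rho^2)$.

Fix $\beta\in(1,a)$. Following [Sz1], we define a hypersurface $X$ near the origin slice by slice. Its slice at $y\ne0$ consists of the core of $H_{p(y)}$ and the graph, over $\mathbf C\cap\{r\ge R\lambda_{p(y)}\}$, of

$$U=J+\chi(r/|y|^\beta)\,(\Psi_{p(y)}-J).$$

Its slice at $y=0$ is the graph of $J$.

Note that $\lambda_{p(y)}\asymp|y|^a\ll|y|^\beta$. So $X$ has slices $H_{p(y)}$ where $r\le|y|^\beta$, and it is the graph of $J$ where $r\ge2|y|^\beta$. In a small punctured ball it is smooth and properly embedded. On the graphical part we may evaluate $r$ and $\rho$ at the base point, which changes them only by bounded factors.

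**Lemma 4.** *The hypersurface $X$ is leaflike, and $r\gtrsim\rho^a$ on it. For some $\kappa\in(0,1)$, its mean curvature is $O(\rho^{\ell+\kappa}r^{-\gamma-2})$.*

*Proof.* By construction $r\gtrsim|y|^a$, and hence $r\gtrsim\rho^a$. On the cores, $r\asymp\rho^a\asymp h$.

Where $r\le2|y|^\beta$ we have $\rho\asymp|y|$ and $|\nabla^j\log|p||\lesssim\rho^{-j}$ for $j\ge1$. In this region (2) gives

$$\nabla_y\Psi_{p(y)}=O(h/\rho),\qquad \Psi_{p(y)}-J=O\big(h\,[(\rho^a/r)^b+(r/\rho)^2]\big). \tag{7}$$

In particular $U=O(h)$ on the whole graphical part. Choose $\kappa\in(0,1)$ with $\kappa\le\min\{\beta-1,\ b(a-\beta)\}$. We must show that the mean curvature is $O(\rho^\kappa h/r^2)$.

*The region $r\ge|y|^\beta$.* Here $r\gtrsim\rho^\beta$, so $h/r\lesssim\rho^\kappa$. The mean curvature is

$$L_ZU+O(h^2/r^3)=L_Z(U-J)+O(\rho^\kappa h/r^2).$$

In this region $U-J$ vanishes unless $r\asymp\rho^\beta$, and then it is $O(\rho^\kappa h)$ by (7). This gives the bound.

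*The region $r<|y|^\beta$.* Here $X$ has slices $H_{p(y)}$. Near a point $(x_0,y_0)$, at scale $r$, it is a perturbation of size $O(hr/\rho)$ of the minimal hypersurface $H_{p(y_0)}\times\mathbb R^k$. On the graphical part this follows from the first estimate in (7). Near the cores it follows by using the map

$$(x,y)\mapsto\big(\lambda_{p(y)}\lambda_{p(y_0)}^{-1}x,\ y\big),$$

which differs from the identity by $O(r^2/\rho)=O(hr/\rho)$. So the mean curvature is $O((r/\rho)\,h/r^2)$, and $r/\rho\lesssim\rho^{\beta-1}\le\rho^\kappa$.

*The leaflike property.* Suppose that the rescalings $X_i=s_i^{-1}(X-(0,y_i))$ meet a fixed ball. Since $r\gtrsim\rho^a$, we have $|y_i|^a\lesssim s_i$. After passing to a subsequence, $p(y_i)/s_i^{1+\gamma}$ therefore converges to some $t\in\mathbb R$.

If $t\ne0$, then $s_i\asymp|y_i|^a\ll|y_i|^\beta$. In any fixed ball, for large $i$, the slices of $X_i$ are the leaves with parameter $p(y_i+s_iy)/s_i^{1+\gamma}$. This function of $y$ converges smoothly to the constant $t$, because $s_i\ll|y_i|$. Hence $X_i\to H_t\times\mathbb R^k$.

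If $t=0$, then $\rho^a/s_i\to0$ uniformly on the preimage of any fixed ball. So the rescaled cores shrink to the axis. Since $U=O(h)$, the rescaled graph functions tend smoothly to zero on compact subsets of $\{r>0\}$. As $Z$ contains the axis, $X_i\to Z$ in both required senses. ∎

## 6. The linear problem

### The weight

Since $a(1+\gamma)=\ell$, we can fix $\tau\in(\gamma,\frac{n-3}2)$ with $a(1+\tau)<\ell+\kappa$. Let $F$ be given by Lemma 2. Our weight is

$$W=\rho^mF\asymp\rho^mr^{-\tau},\qquad\text{where}\quad a(1+\tau)<m<\ell+\kappa. \tag{8}$$

Apply the leaflike property along arbitrary sequences $z_i=(x_i,y_i)\to0$ in $X$, with $s_i=r(z_i)$. This shows that, after restricting $X$ to a smaller ball, the following hold.

* $X$ has uniformly bounded geometry at scale $r$. That is, in a ball about $z\in X$ whose radius is a fixed small multiple of $r(z)$, it is a single graph over its tangent plane, with uniform scale-invariant bounds.
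* $L_XF\le-\frac12c_0r^{-2}F$, by (3).

Let $S$ be $X$ or $Z$, and let $0\le e\le\ell+2$. We have $|\nabla F|\lesssim F/r$, $|\nabla\rho^e|\lesssim\rho^{e-1}$ and $|\Delta_S\rho^e|\lesssim\rho^{e-1}/r$. The product rule and Young's inequality give

$$L_S(\rho^eF)\le\Big(-\frac{c_0}{2r^2}+\frac{C}{r\rho}\Big)\rho^eF\le\Big(-\frac{2c_1}{r^2}+\frac K{\rho^2}\Big)\rho^eF \tag{9}$$

for some constants $c_1>0$ and $K>4c_1$. This inequality has two consequences:

$$(L_X-K\rho^{-2})W\le-c_1r^{-2}W\quad\text{on all of }X, \tag{10}$$

$$L_Z(\rho^eF)\le-c_1r^{-2}\rho^eF\quad\text{where }r\le\theta\rho,\qquad\theta:=\sqrt{c_1/K}. \tag{11}$$

### Solving away from the axis

Let $Z_\varepsilon=Z\cap\{r\ge\varepsilon\rho>0\}$. Its link $\Sigma_\varepsilon$ is a smooth compact manifold with boundary. As $\varepsilon\downarrow0$, these links exhaust $\Sigma=Z\cap\{\rho=1,\ r>0\}$.

**Lemma 5.** *We can choose $m$ in (8), and a constant $C$, so that the following holds for all small $\varepsilon$. For each locally Hölder function $g$ on $Z_\varepsilon$ with $\rho^2|g|/W$ bounded, there is a solution $w$ of $L_Zw=g$, depending linearly on $g$, with*

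$$\sup_{Z_\varepsilon}|w|/W\le C\sup_{Z_\varepsilon}\rho^2|g|/W .$$

*Proof.* Implicit constants in this proof do not depend on $\varepsilon$. With $s=\log\rho$ and $q=(N-2)/2$, we have

$$\rho^2L_Z=(\partial_s+q)^2-D,\qquad D=q^2-\Delta_\Sigma-|A_Z|^2 .$$

*A spectral gap.* By (3) and homogeneity, $DF\ge c_0r^{-2}F$ on $\Sigma$. For $\varphi$ vanishing on $\partial\Sigma_\varepsilon$, integration by parts over $\Sigma_\varepsilon$ gives

$$\int\varphi D\varphi=\int F^2|\nabla(\varphi/F)|^2+\int\frac{DF}{F}\varphi^2\ge c_0\int r^{-2}\varphi^2 .$$

Since $|A_Z|^2\lesssim r^{-2}$, it follows that

$$\int\big(|\nabla\varphi|^2+r^{-2}\varphi^2\big)\lesssim\int\varphi D\varphi. \tag{12}$$

Let $\varphi_j$ be orthonormal Dirichlet eigenfunctions of $D$ on $\Sigma_\varepsilon$, extended by zero. Write their eigenvalues as $\mu_j(\varepsilon)^2$, where $\sqrt{c_0}\le\mu_1\le\mu_2\le\cdots$. As $\varepsilon\downarrow0$, each $\mu_j(\varepsilon)$ decreases to a limit $\bar\mu_j$.

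A set of functions on which the left side of (12) is bounded is precompact in $L^2(\Sigma)$. Indeed, Rellich's theorem applies on $\{r\ge\delta\}$, and the $L^2$ norms on $\{r<\delta\}$ are $\lesssim\delta$. A precompact set cannot contain arbitrarily large orthonormal families, so $\bar\mu_j\to\infty$.

Choose $m$ in (8) so that the positive number $\mu=m-\tau+q$ is not one of the $\bar\mu_j$. Then there is $\eta>0$ such that $|\mu_j(\varepsilon)-\mu|\ge\eta$ for all $j$ and all small $\varepsilon$.

*Separation of variables.* Normalize so that $|g|\le\rho^{-2}W$, and expand $\rho^{q+2}g=\sum g_j(s)\varphi_j$. We have $F\in L^2(\Sigma)$ because $2\tau<n-1$. Hence $(\sum g_j(s)^2)^{1/2}\lesssim e^{\mu s}$.

For $w=\rho^{-q}\sum w_j(s)\varphi_j$, the equation becomes $w_j''-\mu_j^2w_j=g_j$. We take $w_j=G_j*g_j$, using the fundamental solutions

$$G_j(s)=\begin{cases}-e^{-\mu_j|s|}/(2\mu_j)&\text{if }\mu_j>\mu,\\ 1_{\{s>0\}}\sinh(\mu_js)/\mu_j&\text{if }\mu_j<\mu.\end{cases}$$

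In both cases $|G_j(s)|\lesssim e^{\mu s-\eta|s|}$, uniformly in $j$. Minkowski's inequality gives $(\sum w_j(s)^2)^{1/2}\lesssim e^{\mu s}$, that is,

$$\|w(\rho\,\cdot)\|_{L^2(\Sigma_\varepsilon)}\lesssim\rho^{m-\tau}.$$

*The pointwise bound.* The partial sums of $w$ vanish on $\partial Z_\varepsilon$. They converge in $L^2$ on each annulus, as do their images under $L_Z$. Elliptic estimates up to the boundary, on rescaled annuli, show that $w$ is a classical solution with zero boundary values and that $|w|\le C_\varepsilon W$. For $\varepsilon<\theta/2$, interior estimates give $|w|\le C_1W$ on $\{r\ge\theta\rho\}$, with $C_1$ independent of $\varepsilon$. We may assume $C_1\ge1/c_1$.

On the remaining region $\{\varepsilon\rho\le r\le\theta\rho\}$, consider

$$V=\big(C_1+\delta(\rho+\rho^{-1})\big)W,\qquad\delta>0 .$$

By (11), $L_ZV\le-|g|$. Also $|w|\le V$ on the boundary of the region, and wherever $\rho$ is sufficiently small or sufficiently large. The comparison principle gives $|w|\le V$ throughout the region. Now let $\delta\to0$. ∎

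### An approximate inverse on $X$

Fix $m$ as in Lemma 5. For $z\in X$, let $[u]_j(z)$ be the $C^{j,1/2}$ norm of $u$ on a geodesic ball about $z$ whose radius is a fixed small multiple of $r(z)$, with lengths measured in units of $r(z)$. For small $\sigma$ put

$$\|u\|_2=\sup_{X\cap B_{3\sigma}}\frac{[u]_2}{W},\qquad\|f\|_0=\sup_{X\cap B_{3\sigma}}\frac{r^2[f]_0}{W}.$$

Let $\mathcal B_\sigma$ be the Banach space of functions $f$ on $X$ that vanish outside $B_{2\sigma}$ and have $\|f\|_0<\infty$.

**Lemma 6.** *There is a constant $C$ with the following property. For every $\delta>0$ and all sufficiently small $\sigma$, there is a linear map $P$ from $\mathcal B_\sigma$ to functions on $X\cap B_{4\sigma}$ such that*

$$\|Pf\|_2\le C\|f\|_0,\qquad\|L_XPf-f\|_0\le\delta\|f\|_0 .$$

*Proof.* Let $\|f\|_0\le1$. Implicit constants do not depend on $\sigma$ or on the parameter $\varepsilon$ below.

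*The damped equation.* We first solve

$$(L_X-K\rho^{-2})v=f\quad\text{on }X.$$

By (10), this equation can be solved with zero boundary values on each domain of a smooth compact exhaustion of $X$, and the solutions satisfy $|v|\le W/c_1$. When $f$ has one sign they form a monotone sequence. Splitting $f$ into its positive and negative parts shows that they always converge. The limit $v$ depends linearly on $f$, and Schauder estimates give $[v]_2\lesssim W$ on $X\cap B_{9\sigma}$.

*Removing the damping.* Fix a small $\varepsilon$. For $\sigma$ small in terms of $\varepsilon$, the graph of $J$ identifies $Z_\varepsilon\cap B_{9\sigma}$ with part of $X$. At scale $r$, this identification converges smoothly to the identity as $\sigma\to0$.

Apply Lemma 5 to $g=\chi(\rho/4\sigma)K\rho^{-2}v$, transferred to $Z_\varepsilon$ and extended by zero. This gives a function $w$ with $L_Zw=g$ and $|w|\lesssim W$. By Schauder estimates, $[w]_2\lesssim W$ where $r\ge\frac12\sqrt\varepsilon\rho$.

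Consider the logarithmic cutoff

$$\zeta=\chi\Big(\frac{4\log(r/\rho)}{\log\varepsilon}\Big).$$

It equals $1$ for $r\ge\varepsilon^{1/4}\rho$ and $0$ for $r\le\varepsilon^{1/2}\rho$. It satisfies $r^j|\nabla^j\zeta|\lesssim1/|\log\varepsilon|$ for $j\ge1$. Define

$$Pf=v-\zeta w .$$

Then $\|Pf\|_2\lesssim1$, and on $X\cap B_{4\sigma}$,

$$L_XPf-f=(1-\zeta)K\rho^{-2}v-\big(2\nabla\zeta\cdot\nabla w+w\Delta_Z\zeta\big)-(L_X-L_Z)(\zeta w).$$

We estimate the three terms in the norm $\|\cdot\|_0$.

* The first is supported where $r^2/\rho^2\lesssim\sqrt\varepsilon$, so its norm is $\lesssim\sqrt\varepsilon$.
* The second has norm $\lesssim1/|\log\varepsilon|$.
* For fixed $\varepsilon$, the norm of the third tends to $0$ as $\sigma\to0$, uniformly in $f$.

Choose first $\varepsilon$ and then $\sigma$ small. ∎

## 7. Proof of Theorem 1

Write the mean curvature of the graph of $u$ over $X$ as

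$$\mathcal M(u)=\mathcal M(0)+L_Xu+Q(u).$$

By Lemma 4 and the two inequalities in (8), as $\sigma\to0$,

$$\|\mathcal M(0)\|_0\lesssim\sigma^{\ell+\kappa-m}\to0,\qquad \eta_\sigma:=\sup_{X\cap B_{3\sigma}}\frac Wr\lesssim\sigma^{m-a(1+\tau)}\to0. \tag{13}$$

Since $X$ has bounded geometry at scale $r$, Taylor's formula gives

$$r^2[Q(u)-Q(u')]_0\lesssim r^{-1}\big([u]_2+[u']_2\big)[u-u']_2$$

whenever $[u]_2/r$ and $[u']_2/r$ are small. So on the set $\{\|u\|_2\le C\}$, with $C$ from Lemma 6, and for small $\sigma$,

$$\|Q(u)-Q(u')\|_0\lesssim\eta_\sigma\|u-u'\|_2 .$$

On the closed unit ball of $\mathcal B_\sigma$ define

$$\mathcal T(f)=\chi(\rho/\sigma)\big(f-\mathcal M(Pf)\big)=\chi(\rho/\sigma)\big((f-L_XPf)-\mathcal M(0)-Q(Pf)\big).$$

Multiplication by $\chi(\rho/\sigma)$ is bounded in $\|\cdot\|_0$, uniformly in $\sigma$. Hence $\mathcal T$ has Lipschitz constant $\lesssim\delta+\eta_\sigma$, and $\|\mathcal T(0)\|_0\to0$ as $\sigma\to0$. Choose $\delta$ and then $\sigma$ small. Then $\mathcal T$ is a contraction of the unit ball into itself.

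Let $f$ be the fixed point and put $u=Pf$. On $X\cap B_\sigma$ the cutoff equals $1$, so the equation $f=\mathcal T(f)$ says that $\mathcal M(u)=0$ there. By elliptic regularity, $u$ is smooth there.

As in (13), we have $[u]_2/r\lesssim\rho^{m-a(1+\tau)}$, which tends to $0$ at the origin. So in a small punctured ball the graph $M$ of $u$ is a properly embedded minimal hypersurface, and its rescalings have the same limits as those of $X$. Away from the axis these rescalings converge in $C^2$, and hence smoothly, because they are minimal.

Thus $M$ is leaflike. By Proposition 3, $\overline M=M\cup\{0\}$ is area-minimizing near $0$, and its unique tangent cone at $0$ is $\mathbf C\times\mathbb R^k$, with multiplicity one. ∎

**Remark 7.** By (8), $m-\tau>\ell-\gamma$. On each region $\{r\ge\varepsilon\rho\}$, near $0$, the hypersurface $M$ is therefore the graph over $Z$ of $J+o(\rho^{\ell-\gamma})$. In particular, different polynomials $p$ give different hypersurfaces.

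**Remark 8.** The minimal hypersurfaces of [Sz1, Proposition 3.13] are graphs over the same $X$, with $k=1$ and $p=y^\ell$. By [Sz1, Lemma 3.5], the scale-invariant $C^{2,\alpha}$ norms of their graph functions are $o(r)$ at the origin. They are therefore leaflike. Proposition 3 shows that they are area-minimizing near $0$ for every $\ell>1+\gamma$.
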